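# Discrete solitons and the sharp Peierls–Nabarro barrier in the fractional discrete nonlinear Schrödinger equation with the quasi-Riesz derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fractional discrete nonlinear Schrödinger equation whose dispersion relation is $C|k|^\alpha$ throughout the Brillouin zone. We prove that single-site and in-phase two-site solitons exist for every Lévy index $0<\alpha\le2$ and every coupling $C>0$, so the existence boundary reported numerically is absent on the infinite lattice. The two-site soliton is always unstable, and the Peierls–Nabarro barrier is always positive. For $1/2<\alpha\le2$ and $C\to\infty$, the barrier is asymptotic to $\Theta_\alpha C^2\exp(-2\pi\rho C^{1/\alpha})$. Here $\Theta_\alpha$ is found in closed form, and $\rho$ is the half-width of the analyticity strip of the continuum soliton. The same exponent is established for power-law lattices, where only an upper bound was known. At strong coupling the single-site soliton is orbitally stable for $\alpha>1$ and linearly unstable for $2-\sqrt3<\alpha\le1$.

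## I. Introduction

The Riesz derivative multiplies Fourier components by $|k|^\alpha$, where $\alpha$ is the Lévy index. It is the kinetic operator of fractional quantum mechanics [1] and can be emulated in optical cavities [2]. Lattice versions have been built from power-law couplings [3] and from powers of the discrete Laplacian [4]. Zhong, Malomed and Yan [5] instead kept the symbol $|k|^\alpha$ on $[-\pi,\pi]$, which defines their *quasi-Riesz derivative*.

They continued solitons numerically from the anti-continuum limit. The single-site and in-phase two-site families ended at a finite coupling, for example $C=2.9820$ at $\alpha=2$. Single-site solitons were found to be unstable only for $0.5\le\alpha\le1.1$. The Peierls–Nabarro potential barrier (PNPB) [6], which governs mobility, was also evaluated numerically. A closer analysis of the existence boundary was left open.

The closest rigorous work is that of Jenkinson and Weinstein [7]. For nonnegative couplings $|n|^{-1-\alpha}$ with $1/2<\alpha<2$, they constructed both solitons near the continuum limit. They bounded the PNPB from above by $\exp(-cC^{\min(1,1/\alpha)})$, up to a power of $C$, with $c>0$ unspecified. Their hypotheses exclude the quasi-Riesz couplings, which alternate in sign at large distances when $\alpha>1$. Choi, Marstaller and Aceves [8] treated the barrier in the anti-continuum regime. For nearest- and next-nearest-neighbor lattices, the exponentially small translation eigenvalue has been derived by formal exponential asymptotics [9,10] and tested at high precision [11]. Those calculations use the poles of the explicit sech soliton. We are not aware of an asymptotic formula for the barrier of a fractional lattice, where the continuum soliton is not explicit.

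We prove such a formula here. Section II states the results. Section III treats arbitrary coupling. Section IV finds the exact Fourier tail of the continuum soliton, which yields the PNPB in Section V. Section VI treats stability at strong coupling, and Section VII concludes. No numerical computation is used.

## II. The model and the main results

### A. Standing waves and their stability

The equation of Ref. [5], with focusing nonlinearity, is

$$i\dot u_n=C(\mathcal Du)_n-|u_n|^2u_n,\qquad n\in\mathbb Z,\tag{1}$$

where $\mathcal D$ has the symbol $|k|^\alpha$ on $[-\pi,\pi]$. It conserves the Hamiltonian $H$ and the power $P=\sum|u_n|^2$. As in Ref. [5], we set $u_n=v_ne^{-i\omega t}$ and scale $\omega$ to $-1$. Real profiles satisfy

$$Jv=v^3,\qquad J=1+C\mathcal D,\tag{2}$$

and their free energy is $G=H-\omega P=\langle Jv,v\rangle-\frac12\|v\|_4^4$.

The label $\sigma=+1$ denotes the center $n_0=0$, and $\sigma=-1$ denotes $n_0=1/2$. "Even" and "odd" refer to reflection about $n_0$. Put

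$$F_v(k)=\sum_n v_ne^{-ik(n-n_0)},\qquad F_v(k+2\pi)=\sigma F_v(k).$$

Then $J$ multiplies $F_v$ by $\Omega(k)=1+C|k|^\alpha$, extended periodically.

Let $\mathcal K_\sigma$ be the cone of real even $v\in\ell^2$ for which $F_v$ is nonnegative and nonincreasing on $(0,\pi)$. By an *on-site* ($\sigma=+1$) or *off-site* ($\sigma=-1$) *soliton* we mean a maximizer of

$$\mathcal R(v)=\|v\|_4^4/\langle Jv,v\rangle^2\tag{3}$$

over $\mathcal K_\sigma\setminus\{0\}$, normalized by $\langle Jv,v\rangle=\|v\|_4^4$. If $\mathcal R_\sigma$ is the maximum, the free energy is $G_\sigma=1/(2\mathcal R_\sigma)$. The PNPB is $\Delta G=G_--G_+$.

Perturbations $u=e^{it}(v+a+ib)$ obey $\dot a=L_-b$ and $\dot b=-L_+a$, where $L_-=J-v^2$ and $L_+=J-3v^2$. Let $Y$ be either the odd subspace or the even subspace orthogonal to $v$. We show in Section III that $L_-$ is positive definite on $Y$. For nonzero stability eigenvalues $\lambda$, the numbers $-\lambda^2$ are therefore eigenvalues of the self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$ on $Y$. Its essential spectrum lies in $[1,\infty)$, and its spectrum begins at

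$$\Lambda=\inf_{u\in Y}\frac{\langle L_+u,u\rangle}{\langle L_-^{-1}u,u\rangle}.\tag{4}$$

Any $\Lambda<1$ is thus an eigenvalue. In particular, a vector $u\in Y$ with $\langle L_+u,u\rangle<0$ implies a real $\lambda>0$.

### B. The band-limited form and the continuum limit

Set $h=C^{-1/\alpha}$, $N=2\pi/h$ and $\hat\phi(k)=\int\phi e^{-ikx}dx$. Let $X$ be the real space $H^{\alpha/2}(\mathbb R)$, with $\|\phi\|_X^2=\langle(1+|\partial_x|^\alpha)\phi,\phi\rangle$ and dual norm $\|\cdot\|_*$. Let $\Pi$ project onto the subspace $X_N$ of functions with spectrum in $[-N/2,N/2]$.

By the sampling theorem, $v_n=\phi(h(n-n_0))$ identifies $\ell^2$ with $X_N$, and $h\langle Jv,v\rangle=\|\phi\|_X^2$. For $\phi_1,\dots,\phi_4\in X_N$, Poisson summation gives

$$h\sum_n\prod_{j}\phi_j(h(n-n_0))=\int W\prod_j\phi_j\,dx,\qquad W=1+2\sigma\cos Nx.$$

Hence, exactly,

$$hG=S(\phi)-\sigma B(\phi),\qquad S(\phi)=\|\phi\|_X^2-\tfrac12\!\int\!\phi^4,\qquad B(\phi)=\int\!\phi^4\cos Nx,\tag{5}$$

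and Eq. (2) becomes

$$(1+|\partial_x|^\alpha)\phi=\Pi(W\phi^3).\tag{6}$$

Both cones $\mathcal K_\pm$ become the same cone in $X_N$. On it, $B(\phi)=(2\pi)^{-3}\hat\phi^{*4}(N)\ge0$, where $*j$ denotes a $j$-fold convolution power.

For $1/2<\alpha\le2$ we use the following facts. They are classical at $\alpha=2$ and due to Frank and Lenzmann [12] for $\alpha<2$.

- The quotient $\int\phi^4/\|\phi\|_X^4$ has a maximizer, unique up to translations and constant factors. It can be taken as a positive even solution $Q\in H^{\alpha+1}$ of $(1+|\partial_x|^\alpha)Q=Q^3$.
- The operator $\mathcal L_+=1+|\partial_x|^\alpha-3Q^2$ has kernel $\mathbb RQ'$ and exactly one negative eigenvalue, with an even eigenfunction.
- The operator $\mathcal L_-=1+|\partial_x|^\alpha-Q^2$ is nonnegative, with kernel $\mathbb RQ$.

By Lenzmann and Sok [13], $q=\hat Q/2\pi$ is nonnegative, even and nonincreasing in $|k|$. It is integrable and continuous, and

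$$(1+|k|^\alpha)q=q^{*3}.\tag{7}$$

We define

$$M(y)=\int e^{y|k|}q\,dk,\qquad \rho=\sup\{y:M(y)<\infty\},\qquad m_\alpha=\langle\mathcal L_-^{-1}Q',Q'\rangle>0.$$

Thus $\rho$ is the half-width of the strip in which $Q$ is analytic.

### C. Statement of the results

Below, $f\simeq g$ means $f/g\to1$. Constants $c$, and those implied by $\lesssim$ and $\asymp$, do not depend on $C$.

**Theorem 1.** *For all $0<\alpha\le2$ and $C>0$, on-site and off-site solitons exist and solve Eq. (2), and $\Delta G>0$. Every off-site soliton has a real eigenvalue $\lambda>0$. No on-site soliton has an odd unstable mode. As $C\to0$, the solitons tend to $\delta_{n,0}$ and $\delta_{n,0}+\delta_{n,1}$, respectively.*

**Theorem 2.** *Let $1/2<\alpha\le2$. For large $C$ each of the two solitons is unique, and its profile $\phi$ tends to $Q$ in $X$ as $C\to\infty$. Moreover, $0<\rho<\infty$ and*

$$\boxed{\;\Delta G\simeq\Theta_\alpha\,C^2\exp\!\big(-2\pi\rho\,C^{1/\alpha}\big),\qquad \Theta_\alpha=\frac{2(2\pi)^{2\alpha}\,\Gamma(3\alpha/2)^2}{\Gamma(\alpha/2)^2\,\Gamma(2\alpha)}\,\kappa_\alpha.\;}\tag{8}$$

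*Here $\kappa_\alpha=1-4I_{1/2}(3\alpha/2,\alpha/2)>0$, and $I$ is the regularized incomplete Beta function. The translation eigenvalues satisfy*

$$\lambda^2\simeq-\sigma\,\pi^2C^{1/\alpha}\Delta G/m_\alpha.\tag{9}$$

For example, $\Theta_1=2\pi(4-\pi)$. At $\alpha=2$ we have $Q=\sqrt2\,\mathrm{sech}\,x$, $\rho=\pi/2$ and $m_2=1$, so

$$\Delta G\simeq\tfrac{32}{3}\pi^4C^2e^{-\pi^2\sqrt C}.$$

**Theorem 3.** *For all sufficiently large $C$, depending on $\alpha$, on-site solitons are orbitally stable in $\ell^2$ if $1<\alpha\le2$. They have a real eigenvalue $\lambda>0$ if $2-\sqrt3<\alpha\le1$.*

**Theorem 4.** *Let $1/2<\alpha\le2$. Replace the symbol of $\mathcal D$ by any even continuous function $\varpi$ that increases on $[0,\pi]$ and satisfies $\varpi(k)\simeq|k|^\alpha$ as $k\to0$. Then both solitons exist, and $\ln\Delta G\simeq-2\pi\rho\,C^{1/\alpha}$ as $C\to\infty$.*

Theorem 4 covers the symbol $|2\sin(k/2)|^\alpha$ of Ref. [4]. It also covers the normalized power-law couplings of Ref. [7] with $1/2<\alpha<2$. For these, $\varpi'$ is a positive multiple of

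$$\sum_{n\ge1}\frac{\sin nk}{n^{\alpha}}=\frac{\sin k}{2\Gamma(\alpha)}\int_0^\infty\frac{t^{\alpha-1}dt}{\cosh t-\cos k}>0.$$

## III. Discrete solitons at arbitrary coupling

We prove Theorem 1 in Fourier space. The compactness of Fourier-decreasing functions was exploited on $\mathbb R^d$ in Ref. [13]. Using Fourier positivity to study linearized operators goes back to Albert [14].

### A. Formation

On a circle, the convolution of two symmetric decreasing functions is symmetric decreasing. To see this, write each as a constant plus a superposition of indicators of centered arcs.

An even $v$ lies in $\mathcal K_+$ exactly when $F_v$ is nonnegative and symmetric decreasing on $\mathbb R/2\pi\mathbb Z$. For $\sigma=-1$ we have $F_v(2\pi-k)=-F_v(k)$. So $v\in\mathcal K_-$ exactly when $F_v$ is symmetric decreasing on $\mathbb R/4\pi\mathbb Z$. Both cones are therefore closed under pointwise products. They are also invariant under $J^{-1}$.

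Take a maximizing sequence with $\|v\|_J^2:=\langle Jv,v\rangle=1$. Monotonicity gives $F_v(k)\lesssim k^{-1/2}$ on $(0,\pi)$. By Helly's theorem and dominated convergence, a subsequence of the $F_v$ converges in $L^{4/3}$. The Hausdorff–Young inequality gives convergence in $\ell^4$, and Fatou's lemma shows that the limit $v$ is a maximizer, with $\|v\|_J=1$.

Let $u=J^{-1}v^3\in\mathcal K_\sigma$. Then

$$\|u\|_J^2=\langle v^3,u\rangle\le\|v\|_4^3\|u\|_4\le\mathcal R_\sigma\|u\|_J,\qquad \mathcal R_\sigma=\langle Ju,v\rangle\le\|u\|_J.$$

Equality must hold in the Cauchy–Schwarz inequality, so $u=\mathcal R_\sigma v$. After normalization, $v$ solves Eq. (2).

Put $V=F_{v^2}$, which is continuous. On even and odd sequences, multiplication by $v^2$ acts in $L^2(0,\pi)$ through the kernels

$$T_{\rm e,o}(k,p)=\frac{V(k-p)\pm V(k+p)}{2\pi}.$$

Both are nonnegative, by the monotonicity of $V$ and the inequality $|k-p|\le\min(k+p,\,2\pi-k-p)$. Since $v_0>0$, we also have

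$$T_{\rm e}(k,k)=\pi^{-1}\sum_n v_n^2\cos^2 k(n-n_0)>0\qquad(0<k<\pi).$$

The equation $\Omega F_v=T_{\rm e}F_v$ therefore prevents $F_v$ from having a first zero in $(0,\pi)$. Thus $F_v>0$ there, and $B(\phi)>0$.

Using the off-site profile as a trial function for $\sigma=+1$ gives $\mathcal R_+\ge\mathcal R_-+4hB(\phi)/\|\phi\|_X^4$. Hence $\Delta G>0$.

As $C\to0$, the maximizers form a maximizing sequence for $C=0$. Their limits lie in $\mathcal K_\sigma$ and satisfy $v=v^3$. Every nonzero element of $\mathcal K_\sigma$ is a superposition of sequences $\sin r(n-n_0)/(n-n_0)$ with $0<r\le\pi$. It therefore has $|v_n|<v_0$ away from the central site or pair. This identifies the two limits.

### B. Stability

For a symmetric kernel $T\ge0$ and a function $\psi>0$,

$$\int\frac{T\psi}{\psi}f^2-\langle Tf,f\rangle=\frac12\iint T(k,p)\psi(k)\psi(p)\Big[\frac{f(k)}{\psi(k)}-\frac{f(p)}{\psi(p)}\Big]^2\ge0.\tag{10}$$

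With $T=T_{\rm e}$ and $\psi=F_v$, this shows that $L_-\ge0$ on even sequences, with kernel $\mathbb Rv$.

Next, $F_v$ has bounded variation and $V$ is continuous, so $F_{v^3}$ is $C^1$. Thus $F_v=F_{v^3}/\Omega$ is absolutely continuous. Differentiating its equation, we find that $\psi=-F_v'\ge0$ satisfies

$$\Omega\psi-T_{\rm o}\psi=\Omega'F_v>0.$$

So $\psi>0$, and Eq. (10) gives $L_->0$ on odd sequences. The essential spectrum of $L_-$ starts at $1$, so $L_-$ is positive definite on both spaces $Y$.

Differentiating Eq. (6) gives

$$L_+\phi'=\Pi(W'\phi^3),\qquad \langle L_+\phi',\phi'\rangle=-\tfrac14\int W''\phi^4=\tfrac12\sigma N^2B(\phi).\tag{11}$$

For $\sigma=-1$ this is negative, so the off-site soliton is unstable.

For $\sigma=+1$ and $0<k<N/2$, the Fourier transform of $L_+\phi'$ is $iN[\widehat{\phi^3}(N-k)-\widehat{\phi^3}(N+k)]$. The bracket is nonnegative because $\widehat{\phi^3}$ is symmetric decreasing. Equation (10), with $T=3T_{\rm o}$ and $\psi=kF_v$, now gives $L_+\ge0$ on odd sequences. This proves Theorem 1. ∎

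## IV. The Fourier tail of the continuum soliton

Analyticity of solitary waves in some strip is well studied [15,16]. The barrier requires the exact behavior at the edge of that strip.

**Proposition.** *Let $1/2<\alpha\le2$ and $A=[\Gamma(3\alpha/2)/\Gamma(\alpha/2)]^{1/2}$. Then $0<\rho<\infty$, and*

$$q(k)\simeq\frac{A}{\Gamma(\alpha/2)}\,k^{\alpha/2-1}e^{-\rho k}\qquad(k\to+\infty).\tag{12}$$

The proof reduces Eq. (7) to an Abel–Volterra equation. Asymptotic blow-up rates for such equations were studied by Roberts and Olmstead [17]. We establish the rate by a frequency-domain argument of Popov type, cf. Ref. [18]. We then pass to $q$ in the spirit of singularity analysis [19].

### A. The order of the singularity

Suppose that $M=M(y)<\infty$ for some $y\ge0$, and put $r=(28M^2)^{1/\alpha}$. For $L>0$ define

$$Z(t)=\int_{|k|>r}e^{y|k|+t\min(|k|,L)}q\,dk.$$

The weight is submultiplicative, so Eq. (7) gives $Z\le r^{-\alpha}(Z+e^{tr}M)^3$. We have $Z(0)<M$, and the value $Z=M$ is impossible while $e^{tr}\le2$. By continuity in $t$, and then letting $L\to\infty$,

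$$M\big(y+cM(y)^{-2/\alpha}\big)\le3M(y).\tag{13}$$

Hence $\rho>0$ and $\rho-y\gtrsim M(y)^{-2/\alpha}$.

Let $\Phi(\zeta)=\int e^{k\zeta}q\,dk=Q(i\zeta)$, so that $M/2\le\Phi\le M$ on $[0,\rho)$. Equation (7) reads

$$\Phi^3-\Phi=\int|k|^\alpha e^{k\zeta}q\,dk.\tag{14}$$

In particular, $\Phi(y)\ge\Phi(0)>1$. By Hölder's inequality, the right side at $\zeta=y$ is at most $(\Phi'')^{\alpha/2}\Phi^{1-\alpha/2}$. Thus $\Phi''\gtrsim\Phi^{1+4/\alpha}$. Multiplying by $\Phi'\ge0$ and integrating shows that $\rho<\infty$ and $\rho-y\lesssim\Phi(y)^{-2/\alpha}$.

Put $U(z)=\Phi(\rho-z)$, where $z=t+ix$ and $0<t\le\rho$. The two bounds and Cauchy's estimate give

$$|U(z)|\le U(t)\asymp t^{-\alpha/2},\qquad |U'(z)|\lesssim t^{-1-\alpha/2}.\tag{15}$$

Define the Abel integral

$$\mathcal If(t+ix)=\frac1{\Gamma(\alpha)}\int_t^\rho(s-t)^{\alpha-1}f(s+ix)\,ds.$$

Applying it to Eq. (14), and then differentiating in $x$, we obtain

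$$U=b_0+\mathcal I[U^3-U],\qquad U'=b_1+\mathcal I[(3U^2-1)U'].\tag{16}$$

Here $b_j=\int(-k)^je^{-ikx}\beta(k,\rho-t)\,q\,dk$, with

$$\beta(k,y)=e^{ky}-\frac{|k|^\alpha}{\Gamma(\alpha)}\int_0^y(y-s)^{\alpha-1}e^{ks}ds.$$

For $k>0$ the exponentials cancel, leaving $\beta=\Gamma(\alpha)^{-1}\int_0^\infty(ky+s)^{\alpha-1}e^{-s}ds$. Consequently $|\beta|\lesssim1+k^2$ for all real $k$. The functions $b_0$ and $b_1$ are therefore bounded in $L^\infty_x\cap L^2_x$, uniformly in $t$. Also, $\mathcal I|U|\lesssim1$ by Eq. (15).

### B. The amplitude of the singularity

On the real axis put $t=\rho e^{-\tau}$ and $g(\tau)=A^{-1}t^{\alpha/2}U(t)$. By Eq. (15), $g\asymp1$ and $|g'|\lesssim1$. Equation (16) becomes

$$g(\tau)=\int_0^\tau K(s)g^3(\tau-s)\,ds+E(\tau),\qquad |E|\lesssim e^{-\alpha\tau/2},\tag{17}$$

where $K$ vanishes for $s<0$ and

$$K(s)=\frac{A^2}{\Gamma(\alpha)}(1-e^{-s})^{\alpha-1}e^{-\alpha s/2}\quad(s>0),\qquad \hat K(\xi)=A^2\frac{\Gamma(\alpha/2+i\xi)}{\Gamma(3\alpha/2+i\xi)}.$$

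Note that $\hat K(0)=1$. For $\xi>0$, the product formula for $\Gamma$ gives

$$-\arg\hat K(\xi)=\sum_{n\ge0}\Big[\arctan\frac{\xi}{n+\alpha/2}-\arctan\frac{\xi}{n+3\alpha/2}\Big].$$

The sum is positive. Since $3\alpha/2\le2+\alpha/2$, it is bounded by a telescoping sum equal to two arctangents, and is thus below $\pi$. Hence $-\xi\,\mathrm{Im}\hat K(\xi)>0$ for $\xi\ne0$.

Let $f_T=g^3\mathbf 1_{[0,T]}$. We have $(K*f_T)'\in L^2$, because $|\xi\hat K\hat f_T|=O(|\xi|^{-\alpha})$ at infinity and $\alpha>1/2$. Plancherel's theorem and Eq. (17) give

$$\frac1{2\pi}\int(-\xi\,\mathrm{Im}\hat K)|\hat f_T|^2d\xi=\int_0^Tg^3(g-E)'d\tau=\Big[\tfrac14g^4-g^3E\Big]_0^T+\int_0^T(g^3)'E\,d\tau.$$

The right side is bounded uniformly in $T$. So $\varphi*f_\infty\in L^2$ whenever $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. Being uniformly continuous, $\varphi*f_\infty$ tends to zero at $+\infty$.

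Let $g_*$ be any locally uniform limit of translates $g(\cdot+\tau_j)$ with $\tau_j\to\infty$. The bounded function $g_*^3$ has its spectrum in $\{0\}$, so it is constant. Equation (17) gives $g_*=g_*^3$, and $g_*>0$, so $g_*=1$. Thus $g\to1$. By Vitali's theorem,

$$\delta^{\alpha/2}U(\delta z)\to Az^{-\alpha/2}\qquad(\delta\to0),\tag{18}$$

locally uniformly in $\mathrm{Re}\,z>0$.

### C. Absence of other singularities

We first show that there is a small $\theta>0$ with the following property. Suppose that $t_0\le\theta^2$ and

$$s^{\alpha/2}|U(s+ix)|\le\theta\qquad\text{for }t_0\le s\le t_0/\theta.\tag{19}$$

Then, for all $0<t\le\rho$,

$$|U(t+ix)|\lesssim t_0^{-\alpha/2},\qquad|U'(t+ix)|\lesssim t_0^{-1-\alpha/2}.\tag{20}$$

By Eq. (15), only $t<t_0$ needs proof. Let $Y_0(t)$ and $Y_1(t)$ be the maxima over $s\in[t,t_0]$ of $t_0^{\alpha/2}|U(s+ix)|$ and $t_0^{1+\alpha/2}|U'(s+ix)|$. Split the integrals in Eq. (16) at $t_0$ and $t_0/\theta$. Equations (15) and (19) yield

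$$Y_0\le c\,\theta^{\alpha/2}+cY_0^3,\qquad Y_1\le c+c(Y_0^2+t_0^\alpha)Y_1.$$

Since $Y_0(t_0)\le\theta$, continuity gives $Y_0\lesssim\theta^{\alpha/2}$ for small $\theta$. Then $Y_1\lesssim1$, which proves Eq. (20).

*Small $|x|$.* Take $t_0=\delta|x|$, with $\delta$ fixed so that $A(\delta/\theta)^{\alpha/2}\le\theta/2$. By Eq. (18), condition (19) holds for $0<|x|\le x_0$ if $x_0$ is small. Together with Eq. (15), this gives

$$|U^2U'(z)|\lesssim|z|^{-1-3\alpha/2}\qquad(|x|\le x_0).\tag{21}$$

*The region $|x|\ge x_0$.* Integration by parts gives $\zeta\Phi(\zeta)=-\int e^{k\zeta}dq$. Since $q$ is monotone on each half-line,

$$|\zeta\Phi(\zeta)|\le y\Phi(y)+2q(0),\qquad y=\mathrm{Re}\,\zeta\ge0.$$

Consequently

$$\ell:=\limsup_{t\to0}\sup_{|x|\ge x_0}A^{-1}t^{\alpha/2}|U(t+ix)|\le\frac{\rho}{(\rho^2+x_0^2)^{1/2}}<1.$$

Equation (16) and $\hat K(0)=1$ give $\ell\le\ell^3$, so $\ell=0$. Condition (19) therefore holds with a single $t_0$ for all $|x|\ge x_0$, and $U$ is bounded there.

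Now take $L^2(|x|\ge x_0)$ norms in Eq. (16). The Gronwall inequality for Abel kernels [20] bounds the norms of $U$ and $U'$ uniformly in $t$. Hence

$$\int_{|x|\ge x_0}|U^2U'|\,dx\lesssim1.\tag{22}$$

### D. Fourier inversion

Differentiating $U^3$ and inverting the Fourier transform gives

$$k(1+k^\alpha)e^{\rho k}q(k)=-\frac3{2\pi}\int e^{kz}\,U^2U'(z)\,dx,\qquad z=\frac1k+ix.$$

The region $|x|\ge x_0$ contributes $O(1)$ by Eq. (22). In the remainder put $x=\xi/k$. Equations (18) and (21) justify dominated convergence, so the right side is asymptotic to

$$\frac{3\alpha}{2}\,\frac{A^3k^{3\alpha/2}}{2\pi}\int\frac{e^{1+i\xi}\,d\xi}{(1+i\xi)^{1+3\alpha/2}}=\frac{A^3k^{3\alpha/2}}{\Gamma(3\alpha/2)}.$$

This is Eq. (12). ∎

## V. The Peierls–Nabarro barrier

Throughout this section, $1/2<\alpha\le2$ and $N\to\infty$.

### A. Convergence to the continuum soliton

Rescale the maximizers so that $\|\phi\|_X=1$. Monotonicity gives

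$$\hat\phi(k)\lesssim\min\big(|k|^{-1/2},|k|^{-(1+\alpha)/2}\big)\in L^{4/3}.$$

As in Section III, a subsequence converges in $L^4$. Along it, $B(\phi)\to0$ by the Riemann–Lebesgue lemma.

Comparison with the trial function $Q_N=\Pi Q$ shows that the limit maximizes the continuum quotient and has norm one. So the convergence is strong in $X$. By uniqueness of $Q$, the normalized solitons converge to $Q$.

Suppose that $\phi\to Q$ in $X$. The products $Q^2uw$, with $u,w$ in the unit ball of $X$, form a precompact subset of $L^1$. On such a set the Riemann–Lebesgue lemma is uniform, so

$$\int(W\phi^2-Q^2)uw=o(1)\|u\|_X\|w\|_X.$$

The form $\int Q^2uw$ is compact on $X$. Therefore the forms of $L_\pm$, extended by the scalar product of $X$ on $X_N^\perp$, converge in norm to those of $\mathcal L_\pm$.

In particular, $L_+$ is uniformly invertible on even functions and has one negative eigenvalue there. It follows that Eq. (6) has only one even solution in a fixed small ball around $Q$. This proves uniqueness.

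### B. The asymptotic formula

Put $B_N=B(Q_N)=2\pi(q\mathbf 1_{|k|<N/2})^{*4}(N)$. The part of this convolution in which some wavenumber is negative is at most

$$8\pi\|q\|_1\,q^{*3}(N)\lesssim N^{3\alpha/2-1}e^{-\rho N}.$$

In the remaining part, write $k_j=Np_j$. Equation (12) and dominated convergence lead to the integral of $\prod_jp_j^{\alpha/2-1}$ over $\sum p_j=1$, $0<p_j<1/2$.

Over the whole simplex, this integral is $\Gamma(\alpha/2)^4/\Gamma(2\alpha)$. The four excluded corners $p_j>1/2$ are disjoint, and each has relative weight $I_{1/2}(3\alpha/2,\alpha/2)$. Thus $\kappa_\alpha>0$ and

$$B_N\simeq\frac{2\pi A^4\kappa_\alpha}{\Gamma(2\alpha)}N^{2\alpha-1}e^{-\rho N}.\tag{23}$$

Set $\epsilon=N^{\alpha-1}e^{-\rho N/2}$, so that $\epsilon^2\asymp B_N/N$. Equations (7) and (12) give

$$\|Q-Q_N\|_X^2\lesssim\int_{N/2}^\infty k^\alpha q^2dk\lesssim\epsilon^2,\qquad \|\Pi(e^{\pm iNx}Q_N^3)\|_*^2\lesssim\int_0^{N/2}\frac{[q^{*3}(N-k)]^2}{1+k^\alpha}dk\lesssim\epsilon^2.\tag{24}$$

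The residual of $Q_N$ in Eq. (6) is $\Pi(Q^3-WQ_N^3)$. By Eq. (24), its dual norm is $O(\epsilon)$.

The correction $\eta=\phi-Q_N$ tends to zero, so uniform invertibility gives $\|\eta\|_X\lesssim\epsilon$. Replacing $\phi$ by $Q_N$ therefore changes $S-\sigma B$ by $O(\epsilon^2)$. Also, $S(Q_N)=S(Q)+O(\epsilon^2)$, because $Q$ is a critical point of $S$. Hence

$$hG_\sigma=S(Q)-\sigma B_N+O(\epsilon^2).\tag{25}$$

The error is smaller than $B_N$ by a factor of order $1/N$. So $\Delta G\simeq2B_N/h$, and Eq. (23) gives Eq. (8).

### C. The translation eigenvalue

Equations (11) and (24) and the bound on $\eta$ give $B(\phi)=B_N+O(\epsilon^2)$, and

$$\gamma:=\langle L_+\phi',\phi'\rangle\simeq\tfrac12\sigma N^2B_N,\qquad\|L_+\phi'\|_*^2\lesssim N^2\epsilon^2=o(|\gamma|).$$

Since $\|\eta'\|_2\lesssim N\epsilon$, we have $\phi'\to Q'$ in $L^2$.

Write an odd function as $u=a\phi'+w$, with $w\perp\phi'$ in $L^2$. The convergence of the forms gives $\langle L_+w,w\rangle\gtrsim\|w\|_X^2$. Therefore

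$$\langle L_+u,u\rangle\ge(\gamma-o(|\gamma|))a^2+c\|w\|_X^2,$$

$$\langle L_-^{-1}u,u\rangle=(m_\alpha+o(1))a^2+O\big(|a|\|w\|_X+\|w\|_X^2\big).$$

As $\gamma\to0$, these relations give $\Lambda\ge\gamma/m_\alpha-o(|\gamma|)$ in Eq. (4). The choice $u=\phi'$ gives the matching upper bound. Thus $-\lambda^2=\Lambda\simeq\gamma/m_\alpha$, which is Eq. (9). This completes the proof of Theorem 2. ∎

### D. Other long-range lattices

For a general symbol, $|k|^\alpha$ in Eq. (6) is replaced by $C\varpi(hk)$. This is uniformly comparable to $|k|^\alpha$ on $|k|\le N/2$ and converges to it pointwise.

The existence argument of Section III A and the compactness argument of Section V A still apply. They also apply to the auxiliary value $\sigma=0$, for which $W=1$. We obtain solutions $\phi_\sigma$ such that $q_\sigma=\hat\phi_\sigma/2\pi\to q$, locally uniformly for $k\ne0$.

Since $B\ge0$ on the cone, $\mathcal R_-\le\mathcal R_0\le\mathcal R_+$. Using $\phi_0$ and $\phi_+$ as trial functions gives

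$$q_0^{*4}(N)\lesssim h\Delta G\lesssim q_+^{*4}(N).\tag{26}$$

*Upper bound.* Let $M_N(y)=\int e^{y|k|}q_+dk$. The equation and the Cauchy–Schwarz inequality give, for any $r\ge1$,

$$M_N(0)\lesssim r^{1/2}+r^{1/2-\alpha}\|q_+^{*2}\|_2\,M_N(0).$$

The norm $\|q_+^{*2}\|_2\asymp\|\phi_+\|_4^2$ is bounded. Choosing $r$ large shows that $M_N(0)$ is bounded.

The proof of Eq. (13) applies to $M_N$ with a constant independent of $N$. Indeed, the aliased terms $q_+^{*3}(k\pm N)$ satisfy $|k|\le|k\pm N|$ on the zone.

Let $y_*$ be the supremum of those $y$ for which $M_N(y)$ stays bounded. For $y<y_*$ the tails are uniformly small, so $M_N(y)\to M(y)$. If $y_*<\rho$, these limits are bounded by $M(y_*)$, and Eq. (13) carries us past $y_*$. Hence $y_*\ge\rho$. By monotonicity, for every $0<y<\rho$,

$$q_+^{*4}(N)\le e^{-y(N-1)}M_N(y)^4\lesssim e^{-yN}.$$

*Lower bound.* The equation for $q_0$ and monotonicity give $q_0(k)\gtrsim k^{-\alpha}q_0(k/3+1)^3$ for $2\le k<N/2$. Thus $j(k)=-\ln q_0(k+3/2)$ satisfies $j(k)\le3j(k/3)+c\ln k$. Iterating from $k=N/4$ down to a fixed interval $[r,3r]$ gives

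$$\frac{j(N/4)}{N/4}\le\sup_{r\le p\le3r}\frac{j(p)}p+\frac{c'\ln r}{r}.$$

Let $N\to\infty$ and then $r\to\infty$. By Eq. (12), the right side tends to $\rho$. Therefore

$$q_0^{*4}(N)\ge q_0(N/4+3/2)^4\ge e^{-(\rho+o(1))N}.$$

Together with Eq. (26), the two bounds prove Theorem 4. ∎

## VI. Stability of single-site solitons at strong coupling

### A. The case $\alpha>1/2$, $\alpha\ne1$

Section V A and the scaling $Q_\mu=\mu^{1/2}Q(\mu^{1/\alpha}x)$ give

$$\langle L_+^{-1}\phi,\phi\rangle\to\langle\mathcal L_+^{-1}Q,Q\rangle=-\tfrac12(1-1/\alpha)\|Q\|_2^2.$$

By Sections V A and V C, the on-site operator $L_+$ is invertible with exactly one negative eigenvalue. Also, $L_-\ge0$ with kernel $\mathbb R\phi$. Under these conditions, $\langle L_+^{-1}\phi,\phi\rangle<0$ implies orbital stability [21]. This settles $\alpha>1$.

Suppose instead that $p=\langle L_+^{-1}\phi,\phi\rangle>0$. Then $u=L_+^{-1}\phi-p\phi/\|\phi\|_2^2$ is orthogonal to $\phi$. Since $\langle L_+\phi,\phi\rangle<0$, we have $\langle L_+u,u\rangle<-p$, and the soliton is unstable. This settles $1/2<\alpha<1$.

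### B. The critical case $\alpha=1$

Here the continuum value of $p$ vanishes, and an exponentially small term decides its sign. At fixed $N$, let the frequency be $\omega=-\mu$, and let $d(\mu)=hG_+$. Then $d'=\|\phi\|_2^2$ and $d''(1)=-2p$. We show that Eq. (25) may be differentiated.

By Eq. (12), $q(k)\asymp q(k')$ for $|k-k'|\le1$. By monotonicity, the variation of $q$ on $[k,k+1]$ is $\lesssim q(k)$. Hence $|dq|*q\lesssim q*q$, and Eq. (7) gives $|q'|\lesssim q$. Placing one derivative on each factor of $q^{*3}$ then shows that $q$ is $C^3$ for $k\neq0$, with $|q^{(j)}|\lesssim q$ for $j\le3$.

Put $\mu=1+\nu/N$ with $|\nu|\le1$. The transform $q_\mu(k)=\mu^{-1/2}q(k/\mu)$ satisfies

$$|\partial_\nu^jq_\mu(k)|\lesssim e^{c|k|/N}q(k),\qquad j\le3.$$

So the estimates (24) hold for $Q_\mu$ with three $\nu$-derivatives. Likewise, $B(\Pi Q_\mu)=O(B_N)$ in $C^3_\nu$.

Differentiating the equation for $\eta$, whose linearization is uniformly invertible, gives $\eta=O(\epsilon)$ in $C^3_\nu$. Every error term in Eq. (25) is at least quadratic in $\eta$, the residual and $(1-\Pi)Q_\mu$. Therefore

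$$d(\mu)=\mu S(Q)-B(\Pi Q_\mu)+O(\epsilon^2)\quad\text{in }C^3_\nu.$$

By scaling, $B(\Pi Q_\mu)=\mu B_{N/\mu}$. Hence $[d-\mu S(Q)]/B_N$ is bounded in $C^3_\nu$ and, by Eq. (23), converges to $-e^{\rho\nu}$. By the Arzelà–Ascoli theorem, it converges in $C^2$. Thus

$$d''(1)\simeq-\rho^2N^2B_N,\qquad \frac{dP}{d\omega}\simeq2\pi^2\rho^2C^2\Delta G>0.\tag{27}$$

So $p>0$, and the soliton is unstable.

### C. The case $2-\sqrt3<\alpha\le1/2$

Let $E_j=\langle J^jv,v\rangle$, $\chi=E_{-1}E_1/E_0^2$ and $w=J^{-1}v$. The vector $u=w-(E_{-1}/E_0)v$ is even and orthogonal to $v$. We have $L_+v=-2Jv$, and the Cauchy–Schwarz inequality gives $\sum v^2w^2\ge E_0^2/E_1$. It follows that

$$\langle L_+u,u\rangle\le-\frac{E_0^2}{E_1}(2\chi-3)(\chi-1).$$

It therefore suffices to prove that $\chi>3/2$ for large $C$.

Apply the Sobolev embedding $\dot H^{1/4}\subset L^4$ to the band-limited interpolant with $h=1$. Since $|k|^{1/2}\lesssim|k|^\alpha$ on $[-\pi,\pi]$, this gives

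$$s_*:=\inf_{\mathcal K_+}\frac{\langle\mathcal Dv,v\rangle}{\|v\|_4^2}>0.$$

As $C\to\infty$, $\mathcal R_+^{-1/2}/C$ decreases to $s_*$. For a maximizer, $E_1=\mathcal R_+^{-1/2}\|v\|_4^2$ and $E_1-E_0\ge Cs_*\|v\|_4^2$. Hence $E_0/E_1\to0$.

Next, $E_j=\pi^{-1}\int_0^\pi F_{v^3}^2\,\Omega^{j-2}dk$, and $F_{v^3}^2$ is nonincreasing. So there is a positive measure $\mathfrak m$, independent of $j$, such that

$$E_j=\int e_j(r)\,d\mathfrak m(r),\qquad e_j(r)=\int_0^r(1+k^\alpha)^{j-2}dk.$$

As $r\to\infty$,

$$\frac{e_0^2}{e_{-1}e_1}\to\begin{cases}\dfrac{(1-\alpha)(1-3\alpha)}{(1-2\alpha)^2},&\alpha<1/3,\\[2mm]0,&1/3\le\alpha\le1/2.\end{cases}$$

The limit is below $2/3$ exactly when $\alpha>2-\sqrt3$. On bounded intervals, $e_0\lesssim e_{-1}$. So there is $\vartheta<2/3$ such that $e_0\le ce_{-1}+(\vartheta e_{-1}e_1)^{1/2}$ for all $r$. Integrating and using the Cauchy–Schwarz inequality, we obtain

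$$1\le c\chi E_0/E_1+(\vartheta\chi)^{1/2}.$$

For large $C$ this excludes $\chi\le3/2$, which completes the proof of Theorem 3. ∎

## VII. Conclusions and discussions

On the infinite quasi-Riesz lattice, solitons of the single-site and in-phase two-site types exist at every coupling. For $\alpha>1/2$ they approach the continuum soliton, and their barrier and translation eigenvalues obey Eqs. (8) and (9). For power-law lattices, Theorem 4 gives the exact exponent of the barrier. When $1/2<\alpha<1$, this exponent grows faster with $C$ than the one in the bound of Ref. [7].

The results confirm two numerical findings of Ref. [5]: the instability of the in-phase two-site mode, and the instability of the single-site mode at $\alpha=1$. They revise three others:

- There is no coupling beyond which solitons of these types cease to exist.
- An unstable mode of the single-site soliton must be even, so it cannot be the translation mode.
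- The instability extends below $\alpha=0.5$, at least to every $\alpha>2-\sqrt3\approx0.268$.

Several questions remain. We have not proved that the solitons form one connected branch at intermediate $C$. The thresholds for "large $C$" are not explicit, and no closed form of $\rho$ is given for $\alpha<2$. Stability for $\alpha\le2-\sqrt3$, twisted modes, and the prefactor of the barrier for general symbols are not treated here.
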